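\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\On}{\Omega_{\mathrm{near}}}
\newcommand{\Of}{\Omega_{\mathrm{far}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stable fast waves in FBP of a moving cell]{Stable traveling waves of arbitrarily large speed in a 2D free boundary model of a moving cell with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a 2D free boundary model of a crawling cell in which the myosin diffusion coefficient diverges at a saturation density, as in the van der Waals law. Traveling waves of this model were known only near the onset of motion. We treat waves far from onset. We assume that contraction deforms the membrane weakly, a condition that does not involve the Peclet number.

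We prove that (i) traveling waves exist for every Peclet number above the bifurcation point and for every speed, and (ii) if the saturation density is large, then all sufficiently fast waves in this family are nonlinearly asymptotically stable, up to rigid motions, under perturbations with no symmetry.

In a fast wave the myosin forms a saturated cap at the rear of the cell. We show that this cap is nearly a half-disk. The resulting spectral gap controls the non-self-adjoint linearized operator uniformly in the Peclet number.

\medskip
\noindent\textbf{Mathematical Subject Classification (MSC20)}: 35R35; 35B32; 35B35; 35C07; 92C17.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

A crawling keratocyte is strongly polarized. Its myosin sits at the rear, and it keeps its shape and speed for a long time. In the contraction-driven models that go back to Recho, Putelat and Truskinovsky \cite{RPT13,RPT15}, such a cell should be a stable traveling wave (TW) of large amplitude. The rigorous theory of these models in 2D, however, concerns cells that barely move and whose myosin is almost uniform.

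For linear myosin diffusion, Rybalko and Berlyand \cite{RB} constructed TWs of small speed and analyzed their linear stability; see also \cite{SRB}, and \cite{BFR} for a related model. Nonlinear stability of slow waves in 1D was proved in \cite{BST}. Drozdowski, Ziebert and Schwarz \cite{DZS} proposed a van der Waals diffusion law, which accounts for crowding of myosin, and computed large waves in 1D. Berlyand, Krupchytskyi and Laux \cite{BKL} introduced the 2D model with nonlinear diffusion that we study here. They obtained a local branch of TWs and showed that it can be supercritical or subcritical. A local analysis cannot tell whether the cell has a state of steady motion at a given Peclet number, or whether motion at a finite speed is stable.

Waves that are not small were constructed in \cite{CMM,AMM} for incompressible Darcy models. There the pressure in a TW is affine, so the problem reduces to an equation for the boundary curve. In our model a nonlinear Keller--Segel equation remains in the bulk, and it becomes singular as the Peclet number grows.

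In this paper we follow the branch of \cite{BKL} to infinite speed and prove that its fast waves are nonlinearly stable. We know of no earlier proof of stability for waves of arbitrarily large speed in a 2D free boundary model of cell motility.

\subsection{Formulation of the problem}

The cell $\Omega(t)\subset\R^2$, the stress $\sigma$ and the myosin density $m$ satisfy \cite{BKL}
\begin{equation}\label{eq:model}
\begin{aligned}
&Z\Delta\sigma=\sigma-Pm,\qquad \p_tm=\dv\big(D(m)\nabla m-Km\nabla\sigma\big)&&\text{in }\Omega(t),\\
&\p_\nu m=0,\qquad \sigma=-\gamma H+1-|\Omega(t)|,\qquad V_\nu=K\p_\nu\sigma&&\text{on }\p\Omega(t),
\end{aligned}
\end{equation}
with $\int_{\Omega(t)}m=1$. Here $H$ is the curvature and $V_\nu$ the normal velocity. The positive parameters are the Peclet number $K$, the contractility $P$, the ratio $Z$ of viscosity to friction, and the surface tension $\gamma$.

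We call $D$ \emph{saturating} if it is smooth and positive on $[0,m_\infty)$, where $2\le m_\infty<\infty$, and $(m_\infty-m)^2D(m)$ has a finite positive limit as $m\to m_\infty$. The main example is the van der Waals law
\[
D(m)=\frac{m_\infty^2}{(m_\infty-m)^2}-e_Am,\qquad 0\le e_A<\frac{27}{4m_\infty}.
\]
We fix $\delta\in(0,1)$ and always assume
\begin{equation}\label{eq:range}
Z\ge\delta,\qquad 4P+6\gamma\le1-\delta .
\end{equation}
Then $\Phi(A)=1-A-P/A-\gamma\sqrt{\pi/A}$ satisfies $\Phi(\frac12)\ge\frac\delta2$, and $-1\le\Phi'\le-\delta$ for $A\ge\frac12$. Its largest zero $\pi R_0^2$ lies in $[\frac{1+\delta}2,1)$. The \emph{resting cell} is the disk of radius $R_0$ with $m=m_0=1/(\pi R_0^2)$. We put
\[
\lambda=\frac{KP}Z,\qquad \kappa=\frac1Z,\qquad \eps=\frac P{\gamma Z}.
\]

Let $g:\R\to(0,m_\infty)$ be the inverse of $h(m)=\int_1^mD(s)s^{-1}ds$. Suppose that a domain $\Omega$ of area $A$, a function $\phi$ and constants $v,c$ satisfy
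\begin{equation}\label{eq:tw}
\begin{aligned}
&-\Delta\phi+\kappa S=m-\tfrac1A,\qquad S=\phi+vx_1,\qquad m=g(\lambda\phi+c)&&\text{in }\Omega,\\
&\p_\nu\phi=0,\qquad H=\mathcal H(A)-\eps S&&\text{on }\p\Omega,
\end{aligned}
\end{equation}
and $\int_\Omega m=1$, where $\mathcal H(A)=(1-A-P/A)/\gamma$. Then $\Omega$, $m$ and $\sigma=P/A+PS/Z$ form a TW of \eqref{eq:model} with velocity $Ve_1$, where $V=\lambda v$.

We use conformal coordinates $y=y_1+iy_2=re^{i\theta}$ in the unit disk $B$:
\begin{equation}\label{eq:conf}
\Omega=f(B),\qquad f'=Re^W,\qquad R>0,\qquad W(0)=W'(0)=0.
\end{equation}
We write $\psi=\re W$ and $J=|f'|^2$, and use the same letter for a function on $\Omega$ and its pullback to $B$. The condition $W'(0)=0$ selects the center $f(0)$ of a nearly circular cell. For a TW we take $f(0)=0$.

\subsection{Main results}

Let $K_0$ be the first bifurcation point of the resting cell. It is given by \eqref{eq:K0} below.

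\begin{theorem}[TWs of every speed]\label{th:exist}
Let $D$ be saturating. There is $\eps_0=\eps_0(\delta,m_\infty)>0$ such that for all $P,Z,\gamma$ with \eqref{eq:range} and $\eps\le\eps_0$, a connected set $\mathcal C$ of smooth TWs bifurcates from the resting cell at $K=K_0$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each wave is convex, is symmetric about the $x_1$-axis, and has $V>0$. Its myosin density increases strictly along the membrane from front to rear.
\item $\mathcal C$ contains a wave for every $K>K_0$, and a wave for every $V>0$.
\item For large $K$, the ratio $V/K$ stays between two positive constants. Every sequence in $\mathcal C$ with $K\to\infty$ has a subsequence along which $m$ converges a.e.\ in $B$ to a function with values in $\{0,m_\infty\}$.
\end{enumerate}
\end{theorem}

The \emph{state} of a cell is the pair $U=(m,\log|f'|)\in H^2(B)\times H^4(\p B)$. We call a TW \emph{asymptotically stable} if the following holds for every sufficiently close initial state with unit mass and $\p_\nu m=0$. The solution of \eqref{eq:model} exists for all $t>0$. In $C(\bar B)\times C^3(\p B)$ its state stays close to that of the wave and converges exponentially to the state of a rotated copy of the wave. If $e$ is the direction of motion of this copy, then $f(0,t)-Vte$ converges exponentially too. No symmetry of the perturbation is required.

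Our main result is the following.

\begin{theorem}[Stability of fast waves]\label{th:stab}
There are $m_*$ and $C_0$, depending only on $\delta$, with the following property. For every saturating $D$ with $m_\infty\ge m_*$ there are $\eps_1\in(0,\eps_0]$ and $\lambda_1$ such that, if \eqref{eq:range} holds and $\eps\le\eps_1$, then every wave in $\mathcal C$ with $KP/Z\ge\lambda_1$ is asymptotically stable. Its speed satisfies
\begin{equation}\label{eq:speed}
\Big|\frac{\pi R_0Z}{KP}\,V-1\Big|\le\frac{C_0}{\sqrt{m_\infty}}.
\end{equation}
\end{theorem}

Thus one fixed choice of $P,Z,\gamma,D$ gives a stable wave for every large Peclet number and for every large speed.

\begin{remark}
The number $\eps$ is small if $P,\gamma$ are fixed and friction is weak, or if $Z,\gamma$ are fixed and contractility is small. Our thresholds are not explicit, and we do not claim that they cover the numerical values used in \cite{BKL}. We do not decide stability at intermediate speeds.
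\end{remark}

\begin{remark}\label{rem:sub}
Suppose that $K=K_0+K_2V^2+\dots$ on the local branch, with $K_2<0$. Then the branch turns back. For $K$ slightly below $K_0$, the set $\mathcal C$ contains a second wave, whose speed stays away from zero as $K\uparrow K_0$.
\end{remark}

\subsection{Ideas of the proofs}

Theorem \ref{th:exist} uses global bifurcation together with a monotonicity property that persists along the branch. This scheme goes back to Rabinowitz \cite{Rab}, and it was applied to 1D Keller--Segel systems in \cite{WX}. Here the angular derivative of $\phi$ satisfies an equation with a source of no fixed sign, caused by the deformation of the cell. We show that the effect of this source is at most $C\eps$ times that of the positive source, whatever the value of $K$.

For Theorem \ref{th:stab}, let first $K\to\infty$. The myosin then fills a saturated region, as in congested aggregation \cite{CKY}. An identity of Kazdan--Warner type \cite{KW} shows that this region, doubled across the membrane, nearly maximizes the torsional rigidity. Hence it is nearly a disk. The idea of obtaining roundness from such an identity and an isoperimetric inequality is due to Lions \cite{Lions}.

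A deformation of a saturated disk in the $k$-th Fourier mode reproduces itself, through the potential it creates, with the factor $1/k$. This is the computation behind Kelvin's analysis of the circular vortex. Here the mode $k=0$ is removed by mass conservation, and the mode $k=1$ corresponds to rotating the cell. On all other modes the factor is at most $1/2$. This margin absorbs the non-self-adjoint terms. The coupling to the rotation mode is controlled by a balance of torques.

\section{Proof of Theorem \ref{th:stab}: Stability of fast waves}\label{sec:stab}

Constants $C_0,c_0>0$ depend only on $\delta$. Constants $C$ may also depend on $D$ and, when a sequence of waves is fixed, on that sequence but not on its members. We write $B^+$ and $\Omega^+$ for the upper halves of $B$ and $\Omega$, and $s$ for counterclockwise arclength. We put
\[
L_a=(x_1-a)\p_2-x_2\p_1,\qquad q=\frac{\lambda m}{D(m)},\qquad d=\sqrt{\frac2{\pi m_\infty}},
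\]
so that $\nabla m=q\nabla\phi$. The rear point is $x^*=f(-1)$. We let $\On=\Omega\cap\{|x-x^*|<2d\}$ and $\Of=\Omega\setminus\On$. The scalar product and norm of $L^2(\Omega,q\,dx)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_q$, and $\Pi$ is the orthogonal projection onto $\{1,x_2\}^\perp$ in this space.

We use three lemmas. They are proved in Section \ref{sec:exist}, Appendix \ref{app} and Section \ref{sec:coord}, respectively.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
Every wave in $\mathcal C$ satisfies $m_\theta\ge0$ in $B^+$ and
\begin{equation}\label{eq:bounds}
|v|+\|S\|_{W^{1,3/2}}\le C_0,\qquad \|\phi\|_{C^{1,3/4}}\le C,\qquad \|W\|_{C^{2,3/4}}+|R-R_0|\le C\eps .
\end{equation}
\end{lemma}

\begin{lemma}[The myosin cap]\label{lem:cap}
Fix $D$ with $m_\infty$ large in terms of $\delta$. Every sequence of waves from Theorem \ref{th:exist} with $\eps\to0$ and $\lambda\to\infty$ has a subsequence along which the following hold.
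\begin{enumerate}[label=(\alph*)]
\item $\|\Pi\chi\|_q\le\frac34\|\nabla\chi\|_{L^2}$ and $\|\chi\|_q\le C\|\chi\|_{H^1}$ for all $\chi\in H^1(\Omega)$.
\item $c_0\le\int q\le C_0$ and $\int qx_2^2\ge c_0d^2$.
\item $q\le m$ for $|x-x^*|\le d/2$, and $(x^*-x)\cdot\nabla\phi\ge c_0$ for $d/4\le|x-x^*|\le4d$. In $\Of$ we have $m\le q\le C\lambda m$ and $q\le Ce^{-\lambda/C}$.
\item $|\pi R_0v-1|\le C_0d$.
\end{enumerate}
\end{lemma}

Let $\mathcal L$ be the linearization at a wave of the evolution of states of unit mass, with time measured in units of $1/\lambda$. A perturbation of the state is determined by the variation $\dot m$ of the density at fixed $x$ and the normal displacement $\rho$ of the membrane, both taken in the frame of the center. Rotations give an element $U_0\in\ker\mathcal L$, with $\dot m=L_0m$ and $\rho=\rho_0:=x_2\nu_1-x_1\nu_2$. By \eqref{eq:bounds}, $\|\rho_0\|_{C^1}\le C\eps$.

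\begin{lemma}[Linearization]\label{lem:lin}
Let $\eps$ be small. A wave in $\mathcal C$ is asymptotically stable if $0$ is an algebraically simple eigenvalue of $\mathcal L$ and there is no other eigenvalue with $\re z\ge0$.

If $\mathcal LU=zU+bU_0$, then there are a smooth function $\dot S$ of mean zero, a constant $\dot k$ and a vector $\dot v$ for which the following holds. Put
\begin{gather*}
\dot\phi=\dot S-\dot v\cdot x,\qquad u=\dot m/q,\qquad \mu=u-\dot\phi,\qquad \dot A=\int_{\p\Omega}\rho,\\
\Theta=\frac{1-P/A^2+Pz/A}\gamma,\qquad \Lambda(\chi)=\int_\Omega\dot m\bar\chi+\int_{\p\Omega}m\rho\bar\chi .
\end{gather*}
Then
\begin{align}
&-\Delta\dot S+\kappa\dot S=\dot m-\dot k&&\text{in }\Omega,\label{eq:la}\\
&\rho_{ss}+H^2\rho-\Theta\dot A=\eps\Big(\dot S+v\nu_1\rho-\frac1A\int_{\p\Omega}\rho S\Big)&&\text{on }\p\Omega,\label{eq:lb}\\
&\p_\nu\dot\phi=z\rho+b\rho_0-\rho\Delta\phi+(\rho\phi_s)_s&&\text{on }\p\Omega,\label{eq:lc}\\
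&z\Lambda(\chi)+\int_\Omega m\nabla\mu\cdot\nabla\bar\chi=b\int_\Omega mL_0\bar\chi&&\text{for all }\chi\in H^1,\label{eq:ld}
\end{align}
and
\begin{equation}\label{eq:le}
\Lambda(1)=0,\qquad \int_0^{2\pi}\frac{\rho}{|f'|}e^{\pm i\theta}d\theta=0,\qquad \int_{\p\Omega}(\dot S\nu+\rho\nabla S)=0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Fix $D$ with $d$ small in terms of $\delta$. If no $\eps_1,\lambda_1$ existed, there would be a sequence of waves with $\eps\to0$ and $\lambda\to\infty$, each violating the conclusion. Pass to the subsequence of Lemma \ref{lem:cap}. Then \eqref{eq:speed} holds by (d). It remains to verify the spectral condition of Lemma \ref{lem:lin} for late members of the sequence. Since $d$ is fixed, any factor tending to zero along the sequence may be replaced by $d$.

Let $\mathcal LU=zU+bU_0$ with $\re z\ge0$. Put $N=\|\nabla\dot S\|_{L^2}$, and let $\|\cdot\|_*$ be the norm of the dual of $H^1(\Omega)$.

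\medskip
\textbf{Step 1.} \emph{Estimates for the shape and the stress.} We claim that
\begin{align}
\|\rho\|_{H^1}&\le C\eps N,\label{eq:M1}\\
|\dot v|+|z|\|\rho\|_{H^{-1/2}}&\le C_0(N+\|\dot m\|_*)+C\eps|b|,\label{eq:M2}\\
N^2&\le\re\int_\Omega\dot m\bar{\dot S}+C\eps N(N+\|\dot m\|_*+|b|).\label{eq:M3}
\end{align}
Consider the real quadratic form
\[
Q(\rho)=\int_{\p\Omega}\big(|\rho_s|^2-H^2|\rho|^2+\eps v\nu_1|\rho|^2\big)+\frac{1-P/A^2}\gamma|\dot A|^2 .
\]
Since $\Phi'\le-\delta$, the coefficient of $|\dot A|^2$ is at least $(2\pi R^3)^{-1}+\delta/2$. On a circle of radius $R$ this makes the form coercive on all Fourier modes except the first. By \eqref{eq:bounds} and \eqref{eq:le} we obtain $Q(\rho)\ge c_0\|\rho\|_{H^1}^2$. Testing \eqref{eq:lb} with $\rho$ gives
\begin{equation}\label{eq:Q}
\eps\int_{\p\Omega}\rho\bar{\dot S}=-Q(\rho)-\frac{P\bar z}{\gamma A}|\dot A|^2+\frac{\eps\dot A}A\int_{\p\Omega}\bar\rho S .
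\end{equation}
The real part yields \eqref{eq:M1}.

Testing \eqref{eq:la} with mean-zero extensions of boundary functions gives $\|\p_\nu\dot S\|_{H^{-1/2}}\le C_0(N+\|\dot m\|_*)$. The last two terms of \eqref{eq:lc} are bounded in $H^{-1/2}$ by $C\|\rho\|_{H^1}$, because $\Delta\phi$ is bounded and $\phi_s$ is bounded in $C^{3/4}$. Hence $\|z\rho+\dot v\cdot\nu\|_{H^{-1/2}}$ is bounded by the right side of \eqref{eq:M2}. The second condition in \eqref{eq:le} separates the two terms, and \eqref{eq:M2} follows.

Finally, test \eqref{eq:la} with $\dot S$ and express $\p_\nu\dot S$ through \eqref{eq:lc}. Multiplying \eqref{eq:Q} by $z$ shows that $\re\big(z\int_{\p\Omega}\rho\bar{\dot S}\big)\le C|z\dot A|\|\rho\|_{L^2}$. By \eqref{eq:le}, $|\int_{\p\Omega}\dot S\nu|\le C\|\rho\|_{L^2}$. With \eqref{eq:M1} and \eqref{eq:M2} we obtain \eqref{eq:M3}.

\medskip
\textbf{Step 2.} \emph{Eigenvalues with $\re z\ge0$ are bounded.} We first note the trace inequality
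\begin{equation}\label{eq:trace}
\|m\chi\|_{L^2(\p\Omega)}^2\le C\int_\Omega m|\nabla\chi|^2+C\int_\Omega mq|\chi|^2 .
\end{equation}
Indeed, for $F=m^2|\chi|^2$ the trace and Poincar\'e inequalities give
\[
\|F\|_{L^1(\p\Omega)}+\|F\|_{L^1(\Omega)}\le C_0\|\nabla F\|_{L^1(\Omega)}+C_0\|F\|_{L^1(\Of)} .
\]
Here $|\nabla F|\le Cmq|\chi|^2+2m\sqrt F|\nabla\chi|$, and $m\le q$ in $\Of$. Young's inequality gives \eqref{eq:trace}.

Let $U$ be an eigenvector, so $b=0$. Step 1 and Lemma \ref{lem:cap}(a) give
\[
N+|\dot v|\le C\|u\|_q,\qquad \|\rho\|_{L^2}\le C\eps\|u\|_q,\qquad |z|\|\rho\|_{L^2}^2\le C\eps\|u\|_q^2,
\]
the last by interpolation between \eqref{eq:M1} and \eqref{eq:M2}. In particular $u\ne0$. Take $\chi=u$ in \eqref{eq:ld} and put $I=\int m|\nabla u|^2$. Using $\re z\ge0$ and \eqref{eq:trace}, we get
\[
|z|\|u\|_q^2+I\le C\|u\|_q\sqrt I+C\sqrt\eps\,\big(|z|\|u\|_q^2+I\big).
\]
Therefore $|z|\le C$.

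\medskip
\textbf{Step 3.} \emph{Removing the rotation.} Now let $U$ be an eigenvector with $\re z\ge0$, or a solution of $\mathcal LU=U_0$. For $U_0$ we have $\Lambda(x_2)=-\int mx_1\ge c_0$, by Lemma \ref{lem:cap}(c). After subtracting a multiple of $U_0$ we therefore have
\[
\mathcal LU=zU+bU_0,\qquad |z|\le C,\qquad \Lambda(1)=\Lambda(x_2)=0 .
\]
It suffices to show that $U=0$ and $b=0$. Reflection in the $x_1$-axis commutes with $\mathcal L$, and $U_0$ is odd. So we may treat even and odd $U$ separately, with $b=0$ in the even case.

Put $E^2=\int m|\nabla\mu|^2$. Taking $\chi=x_2$ in \eqref{eq:ld} gives
\begin{equation}\label{eq:b}
|b|\le C_0E .
\end{equation}
The two conditions on $\Lambda$ and Lemma \ref{lem:cap}(b) give $\|u-\Pi u\|_q\le C\|\rho\|_{L^2}\le C\eps N$. Hence
\begin{equation}\label{eq:proj}
\Big|\int\dot m\bar\chi-\langle\Pi u,\Pi\chi\rangle\Big|\le C\eps N\|\chi\|_{H^1}.
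\end{equation}
By \eqref{eq:M2}, \eqref{eq:M3} and Lemma \ref{lem:cap}(a), it follows that
\begin{equation}\label{eq:N}
N\le\big(\tfrac34+C\eps\big)\|\Pi u\|_q+C\eps|b|,\qquad |\dot v|\le C_0\|\Pi u\|_q+C\eps|b| .
\end{equation}
Moreover $\Pi u-\Pi\mu=\Pi\dot S-\dot v_1\Pi x_1$, and $\|\Pi x_1\|_q\le\|x_1-x_1^*\|_q\le C_0d$. Since $\frac9{16}<\frac23$ and $d$ is small, we arrive at
\begin{equation}\label{eq:gain}
\|\Pi u-\Pi\mu\|_q\le\tfrac23\|\Pi u\|_q+C\eps|b| .
\end{equation}
Taking $\chi=\mu$ in \eqref{eq:ld} gives
\begin{equation}\label{eq:energy}
z\Lambda(\mu)+E^2=b\int mL_0\bar\mu,\qquad \Lambda(\mu)=\langle\Pi u,\Pi\mu\rangle+\int_{\p\Omega}m\rho\,\overline{\Pi\mu}.
\end{equation}

\medskip
\textbf{Step 4.} \emph{Even perturbations.} Here $b=0$ and $\mu-\Pi\mu$ is constant. By \eqref{eq:trace} and \eqref{eq:gain}, the boundary integral in \eqref{eq:energy} is at most $C\eps\|\Pi u\|_q(E+\|\Pi u\|_q)$ in modulus. Since $|z|\le C$, \eqref{eq:energy} gives first $E\le C\|\Pi u\|_q$, and then
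\[
\re\Lambda(\mu)\ge\big(\tfrac13-C\eps\big)\|\Pi u\|_q^2 .
\]
If $z\ne0$, then $\re\Lambda(\mu)=-E^2\re(1/z)\le0$. If $z=0$, then $\mu$ is constant and $\Lambda(\mu)=0$. In both cases $\Pi u=0$. Hence $N=0$ by \eqref{eq:N}, and so $\rho=0$ and $u=0$.

\medskip
\textbf{Step 5.} \emph{Odd perturbations.} Here $\dot k=0$ and $\dot v_1=0$. Since $m_\theta\ge0$ in $B^+$ and $\mu=0$ for $\theta=\pi$, on each half-circle
\[
m|\mu|^2(r,\theta)\le(\pi-\theta)\int_\theta^\pi m|\mu_\theta|^2d\theta' .
\]
Thus $\int_\Omega m|\mu|^2\le C_0E^2$, and the same integral over $\{|x-x^*|\le4d\}$ is at most $C_0d^2E^2$.

Let $X$ be the vector field $x-x^*$ multiplied by a standard cutoff that equals one for $d/2\le|x-x^*|\le2d$ and vanishes unless $d/4\le|x-x^*|\le4d$. By convexity $X\cdot\nu\ge0$. Therefore
\[
-\int q\,X\cdot\nabla\phi\,|\mu|^2=-\int X\cdot\nabla m\,|\mu|^2\le\int m\dv(X|\mu|^2)\le C_0d^2E^2 .
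\]
With Lemma \ref{lem:cap}(c) and \eqref{eq:trace} this gives
\begin{equation}\label{eq:poinc}
\int_{\On}q|\mu|^2\le C_0d^2E^2,\qquad \|q\mu\|_{L^2(\Of)}=o(1)E,\qquad \|m\mu\|_{L^2(\p\Omega)}\le CE .
\end{equation}
In particular $|\langle\mu,\Pi\chi\rangle|\le C_0dE\|\chi\|_{H^1}$. Insert $\Pi u=\Pi\mu+\Pi\dot S$ into \eqref{eq:proj}. We obtain $\|\dot m\|_*\le C_0(dE+N)$ and
\[
\re\int\dot m\bar{\dot S}\le C_0dEN+\big(\tfrac9{16}+C\eps\big)N^2 .
\]
Now \eqref{eq:M3}, \eqref{eq:M2} and \eqref{eq:b} yield
\begin{equation}\label{eq:small}
N+|\dot v|\le C_0dE .
\end{equation}

Next we estimate the torque $\int mL_0\mu$. We have $\mu L_0m=\dot mL_0\phi-\dot\phi L_0m$. Two integrations by parts give
\[
\int_\Omega mL_0\mu=-\int_\Omega(\dot mL_0\phi+mL_0\dot\phi)-\int_{\p\Omega}m(\mu+\dot\phi)\rho_0 .
\]
The boundary term is at most $C\eps E$. In the bulk term substitute $m=-\Delta\phi+\kappa S+1/A$ and $\dot m=-\Delta\dot\phi+\kappa\dot S$. Since $L_0$ generates isometries and $\p_\nu\phi=0$,
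\[
\int_\Omega(\Delta\dot\phi\,L_0\phi+\Delta\phi\,L_0\dot\phi)=\int_{\p\Omega}(\p_\nu\dot\phi\,L_0\phi+\rho_0\phi_s\dot\phi_s).
\]
This is also at most $C\eps E$. Indeed $\|\p_\nu\dot\phi\|_{H^{-1/2}}\le C\eps E$ by \eqref{eq:lc} and $|z|\le C$, while $\|\rho_0\phi_s\|_{H^{1/2}}\le C\eps$. The remaining terms are $\kappa\int\dot SL_0\phi$ and $\int(\kappa S+1/A)L_0\dot\phi$. By the first estimate in \eqref{eq:bounds} they are at most $C_0(N+|\dot v|)$. Hence
\begin{equation}\label{eq:torque}
\Big|\int mL_0\mu\Big|\le C_0dE .
\end{equation}

By \eqref{eq:poinc}, $\mu-\Pi\mu=ax_2$ with $|a|\le CE$, so the boundary integral in \eqref{eq:energy} is at most $C\eps E^2$. Together with \eqref{eq:gain} and \eqref{eq:b}, this gives
\[
\big|\Lambda(\mu)-\|\Pi u\|_q^2\big|\le\tfrac34\|\Pi u\|_q^2+C\eps E^2 .
\]
Put $T=|z|\|\Pi u\|_q^2$. From $\re z\ge0$, $|z|\le C$, \eqref{eq:b}, \eqref{eq:energy} and \eqref{eq:torque} we get
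\[
\tfrac45T+\tfrac35E^2\le\sqrt{T^2+E^4}\le\big|z\|\Pi u\|_q^2+E^2\big|\le\tfrac34T+C_0dE^2 .
\]
For small $d$ this forces $E=0$. Then $\mu=0$ and $b=0$, and \eqref{eq:small} and \eqref{eq:M1} give $U=0$. This verifies the spectral condition and proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:exist}: Existence of TWs of every speed}\label{sec:exist}

We use the following global version of the Crandall--Rabinowitz theorem \cite[Theorem 4.3]{SW}. Let $\mathcal O$ be a connected open subset of a Banach space. Let $\mathcal F$ be a $C^2$ map from $\R\times\mathcal O$ to a Banach space, with $\mathcal F(\lambda,\mathbf x_0)=0$ for all $\lambda$ and with $\mathcal F_{\mathbf x}$ everywhere Fredholm of index zero. Suppose that $\ker\mathcal F_{\mathbf x}(\lambda_0,\mathbf x_0)$ is spanned by $\mathbf x_1$, and that $\mathcal F_{\lambda\mathbf x}(\lambda_0,\mathbf x_0)\mathbf x_1$ is not in the range of $\mathcal F_{\mathbf x}(\lambda_0,\mathbf x_0)$. Let $\mathcal S$ be the closure of the set of zeros with $\mathbf x\ne\mathbf x_0$. Then near $(\lambda_0,\mathbf x_0)$ the set $\mathcal S$ is a curve with $\mathbf x=\mathbf x_0+t\mathbf x_1+o(t)$. Its component in $\mathcal S$ either is not compact or contains a point $(\lambda,\mathbf x_0)$ with $\lambda\ne\lambda_0$.

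\begin{proof}[Proof of Theorem \ref{th:exist} and Lemma \ref{lem:bounds}]
In Steps 1 and 2, which determine $\eps_0$, the constants $C$ depend only on $\delta$ and $m_\infty$.

\medskip
\textbf{Step 1.} \emph{Functional setting and a priori bounds.} In the coordinates \eqref{eq:conf}, with $x_1=\re f$, problem \eqref{eq:tw} reads
\begin{equation}\label{eq:twB}
\begin{gathered}
-\Delta\phi+J(\kappa S-m+1/A)=0\ \text{ in }B,\qquad \int_BJm=1,\\
1+\p_r\psi=Re^\psi(\mathcal H(A)-\eps S)\ \text{ on }\p B.
\end{gathered}
\end{equation}
The unknown is $\mathbf x=(\phi,\psi,R,v,c)$. The functions $\phi,\psi\in C^{2,1/2}(\bar B)$ are even in $y_2$. We require that $\p_r\phi=0$ on $\p B$, and that $\psi$ be harmonic with $\psi(0)=0$ and $\nabla\psi(0)=0$. The set $\mathcal O$ is given by $R>0$, $\frac12<A<2$ and $\|W\|_\infty<r_*$, where $r_*\le\frac1{10}$ is a small absolute constant. There $\re f'>0$, so $f$ is injective.

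The system defines a smooth map $\mathcal F$ into the even elements of $C^{1/2}(\bar B)\times\R\times C^{1,1/2}(\p B)$. Its derivative is a compact perturbation of the isomorphism $\mathbf x\mapsto(\phi-\Delta\phi,\ c,\ \p_r\psi+R+v\cos\theta)$. The resting cell is $\mathbf x_0=(0,0,R_0,0,h(m_0))$. All zeros are smooth by elliptic regularity.

We prove \eqref{eq:bounds} for all zeros in $\R\times\mathcal O$. If $-\Delta\chi+\kappa J\chi=F_1$, $\p_r\chi=F_2$ and $\int J\chi=0$, then
\[
\|\chi\|_{L^\infty}\le C_0(\|F_1\|_{L^2}+\|F_2\|_{L^2}),\qquad \|\chi\|_{W^{1,3/2}}\le C_0(\|F_1\|_{L^1}+\|F_2\|_{L^1}).
\]
The first bound follows from the energy estimate and the Neumann function of $B$. By duality it bounds $\|\chi\|_{L^2}$ by the $L^1$ norms of the data, and the Neumann function then gives the second.

Integration of \eqref{eq:twB} gives $\int JS=0$. Since $\int_{\p\Omega}H\nu=\int_{\p\Omega}\nu=0$, we also have $\int_{\p\Omega}S\nu=0$. Let $\zeta$ solve $-\Delta\zeta+\kappa\zeta=0$ in $\Omega$ with $\p_\nu\zeta=\nu_1$. Green's formula for $S$ and $\zeta$, and an integration by parts in $\int_{\p\Omega}S\nu_1=0$, give
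\begin{equation}\label{eq:v}
v\int_{\p\Omega}\zeta\nu_1=-\int_\Omega m\zeta,\qquad vA=\int_{\p\Omega}x_2\phi_s .
\end{equation}
We have $\int_\Omega\zeta=0$ and $\|\zeta\|_\infty\le C_0$. Also $\int_{\p\Omega}\zeta\nu_1=\int_\Omega(|\nabla\zeta|^2+\kappa\zeta^2)\ge c_0$, because $\int_\Omega(\p_1\zeta+\kappa x_1\zeta)=A$. Hence $|v|\le C_0$ and $\|S\|_{W^{1,3/2}}\le C_0$. Since $m<m_\infty$, elliptic regularity bounds $\phi$ in $C^{1,3/4}$.

Let $[\,\cdot\,]$ denote the mean over $\p B$. We eliminate $\mathcal H(A)$ by averaging the boundary equation:
\[
\p_r\psi-\psi=\Big(\frac{e^\psi}{[e^\psi]}-1-\psi\Big)-\eps Re^\psi\Big(S-\frac{[e^\psi S]}{[e^\psi]}\Big).
\]
The function $\psi$ contains only modes $k\ge2$, on which the left side acts as multiplication by $k-1$. The first bracket has $L^2$ norm at most an absolute constant times $r_*\|\psi\|_{L^2}$. Hence
\begin{equation}\label{eq:psi}
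\|\psi\|_{H^1(\p B)}\le C_0\eps\inf_{a\in\R}\|S-a\|_{L^2(\p B)} .
\end{equation}
Schauder estimates for the same equation then give $\|W\|_{C^{2,3/4}}\le C\eps$. It follows that $|\Phi(A)|\le C\eps$, and so $|R-R_0|\le C\eps$. This proves \eqref{eq:bounds}.

For small $\eps$, all zeros therefore stay away from $\p\mathcal O$, and $\Omega$ is uniformly convex. The mass constraint gives $|c-h(1/A)|\le C|\lambda|$. By Schauder estimates, the zeros with $\lambda$ in a compact interval form a compact set.

\medskip
\textbf{Step 2.} \emph{Monotonicity.} We call a zero \emph{polarized} if $\lambda>0$ and $\inf_{\Omega^+}L_0\phi/x_2>0$. This is an open condition. On $\p\Omega$ we have $L_a\phi=\big((x-ae_1)\cdot\nu\big)\phi_s$. So for a polarized zero $\phi_s/x_2$ is bounded below by a positive constant on the upper boundary, and $v>0$ by \eqref{eq:v}. We claim that
\begin{equation}\label{eq:La}
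L_a\phi\ge0\ \text{ in }\Omega^+\qquad\text{whenever }ae_1\in\Omega .
\end{equation}
The set of such $a$ for which $L_a\phi\ge0$ is relatively closed and contains $0$. For $a$ in this set,
\[
(-\Delta+\kappa)L_a\phi=qL_a\phi+\kappa vx_2\ge0 .
\]
By convexity, $L_a\phi$ exceeds a positive multiple of $\sinh(\sqrt\kappa x_2)$ on $\p\Omega^+$. By the maximum principle it does so in $\Omega^+$. Since $\p_2\phi/x_2$ is bounded, the set is open, and \eqref{eq:La} follows.

Taking $a=\pm R_0/2$ gives $|\p_2\phi|+x_2|\p_1\phi|\le C_0L_0\phi$. The derivatives $\p_\theta$ and $L_0$ differ by the vector field $i(yf'-f)$, whose components are at most $C\eps y_2$ and $C\eps$. Therefore
\begin{equation}\label{eq:cone}
\tfrac12L_0\phi\le\phi_\theta\le2L_0\phi,\qquad y_2|\nabla\phi|\le C_0\phi_\theta\qquad\text{in }B^+ .
\end{equation}

Now consider any zero with $\lambda\ge0$ and $\phi_\theta\ge0$ in $B^+$. Then $v\ge0$, and $-\p_\theta x_1$ is comparable to $y_2$. So $F:=m_\theta-\kappa v\,\p_\theta x_1\ge0$ in $B^+$. With $\ell=\int_{B^+}y_2F$, we claim that
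\begin{equation}\label{eq:key}
\phi_\theta\ge c_0\ell y_2\ \text{ in }B^+,\qquad v\ge c_0\ell,
\end{equation}
and that $\ell=0$ implies $\phi_\theta=0$, $\psi=0$ and $v=0$.

Put $\beta=\int_0^\pi\phi_\theta(e^{i\theta})\sqrt{\sin\theta}\,d\theta$. By \eqref{eq:v}, $v\le C\beta$. By Minkowski's inequality, $\|\phi-\phi(i)\|_{L^2(\p B)}\le C\beta$. As $\psi_\theta$ is harmonic, \eqref{eq:psi} gives $\|\psi_\theta\|_{L^4(B)}\le C\eps\beta$. Differentiating \eqref{eq:twB}, we find
\[
(-\Delta+\kappa J)\phi_\theta=JF+2\psi_\theta J(m-1/A-\kappa S).
\]
Write $\phi_\theta=w_1+w_2$, where $w_1,w_2$ are the odd Neumann solutions for the two sources. The $W^{2,4}$ estimate gives $|w_2|\le C\eps\beta y_2$ in $B^+$.

We have $w_1\ge c_0\ell y_2$, by the following standard argument. Replacing $\kappa J$ by a larger constant decreases $w_1$. After this replacement, the solution whose source is the indicator of a fixed disk $B'\Subset B^+$ is at least $c_0y_2$. This follows from Hopf's lemma after reflection in the circle. By symmetry of the Green function, $\int_{B'}w_1\ge c_0\ell$. The weak Harnack inequality gives $w_1\ge c_0\ell$ on $B'$, and comparison outside $B'$ gives the bound.

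In the other direction, $\int_0^\pi w_1(e^{i\theta})\sqrt{\sin\theta}\,d\theta\le C\ell$. Indeed, the odd solution of $(-\Delta+\kappa J)\chi=0$ with Neumann data $\sqrt{\sin\theta}$ on the upper arc is bounded in $C^1$, so $\chi\le Cy_2$. Thus $\beta\le C\ell+C\eps\beta$, and $\beta\le C\ell$. For small $\eps$ this proves the first inequality in \eqref{eq:key} and the assertion for $\ell=0$. The second inequality follows from \eqref{eq:v}.

\emph{Consequently, a limit of polarized zeros is either polarized or the resting cell.} Such a limit satisfies \eqref{eq:cone}. If $\ell>0$, then $\lambda>0$, since otherwise $m$ is constant and $v=0$ by \eqref{eq:v}. So the limit is polarized by \eqref{eq:key}. If $\ell=0$, then $\psi=0$, $v=0$, and $\phi$ is constant by \eqref{eq:cone}. Since $\int JS=0$, we get $\phi=0$ and $\mathbf x=\mathbf x_0$.

\medskip
\textbf{Step 3.} \emph{Linearization at the resting cell.} Put $k=\kappa R_0^2$ and $\eta=\lambda R_0^2m_0/D(m_0)-k$. For an element of $\ker\mathcal F_{\mathbf x}(\lambda,\mathbf x_0)$, the two bulk equations in \eqref{eq:twB} give $\int_B\dot\phi=0$ and determine $\dot c$ from $\dot A=2\pi R_0\dot R$. What remains is
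\begin{align*}
(-\Delta-\eta)\dot\phi&=-kR_0\dot vy_1&&\text{in }B,\\
\p_r\dot\psi-\dot\psi-\gamma^{-1}R_0\Phi'(\pi R_0^2)\dot A&=-\eps R_0(\dot\phi+R_0\dot v\cos\theta)&&\text{on }\p B.
\end{align*}
Hence a kernel element is determined by $\dot\phi$. Write the first Fourier mode of $\dot\phi$ as $-p(r)\cos\theta$, and let $\Delta_1=\p_r^2+r^{-1}\p_r-r^{-2}$. Then
\begin{equation}\label{eq:mode1}
R_0\dot v=p(1),\qquad(-\Delta_1-\eta)p=kp(1)r,\qquad p'(1)=0 .
\end{equation}

Let $\eta_1$ be the first Neumann eigenvalue of $-\Delta_1$. It is also the first nonzero Neumann eigenvalue of $B$. For $\eta<\eta_1$ the operator $\mathcal R_\eta=(-\Delta_1-\eta)^{-1}$ is positive. Let $p_\eta=k\mathcal R_\eta r$. The value $p_\eta(1)$ increases strictly with $\eta$ and tends to infinity as $\eta\uparrow\eta_1$. Also $p_{-k}(1)<1$, because $r-p_{-k}$ solves the homogeneous equation with positive Neumann data. So there is a unique $\eta_0$ with
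\begin{equation}\label{eq:K0}
p_{\eta_0}(1)=1,\qquad -k<\eta_0<\eta_1 .
\end{equation}
It defines $\lambda_0>0$ and $K_0$. For $\eta_0=\alpha^2\ne0$ this is the Bessel equation of \cite{BKL}, with $\alpha$ possibly imaginary.

Since $\eta_0<\eta_1$, the kernel at $\lambda_0$ is spanned by the element with $\dot\phi=-p_{\eta_0}\cos\theta$. If transversality failed, the first Fourier mode would give a function $p$ with $p=p(1)p_{\eta_0}-\mathcal R_{\eta_0}p_{\eta_0}$. This is impossible at $r=1$. So no non-resonance or non-degeneracy hypothesis is needed. As $\inf p_{\eta_0}/r>0$, the local curve consists of polarized zeros for $t>0$ and of their mirror images under $x_1\mapsto-x_1$ for $t<0$.

Suppose that polarized zeros converge to $(\lambda,\mathbf x_0)$. By the Fredholm property, a subsequence of the normalized differences converges to a nonzero kernel element. By \eqref{eq:cone} it satisfies $y_2|\nabla\dot\phi|\le C_0\dot\phi_\theta$ in $B^+$. Since $\dot\phi$ is not constant, $p=\frac2\pi\int_0^\pi\dot\phi_\theta\sin\theta\,d\theta$ is nonnegative and not identically zero. Uniqueness for the ODE \eqref{eq:mode1} gives $p(1)>0$. Testing \eqref{eq:mode1} with the first eigenfunction gives $\eta<\eta_1$. Then $p=p(1)p_\eta$, and so $\lambda=\lambda_0$.

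\medskip
\textbf{Step 4.} \emph{Global continuation.} By Steps 2 and 3, the polarized zeros, their mirror images and $(\lambda_0,\mathbf x_0)$ together form an open and closed subset of $\mathcal S$. The component of $(\lambda_0,\mathbf x_0)$ therefore contains no other resting state. So it is not compact, and by Step 1 it is unbounded in $\lambda$.

Let $\mathcal C$ be its polarized part. The set $\mathcal C\cup\{(\lambda_0,\mathbf x_0)\}$ is connected, since it is the image of the component under the continuous map that reflects the zeros with $v<0$. Near $(\lambda_0,\mathbf x_0)$ this set is an arc ending at that point. Hence $\mathcal C$ is connected, and it stays connected when a short initial arc is removed. This proves (i), the first part of (ii), and Lemma \ref{lem:bounds}. With the compactness from Step 1, it also proves Remark \ref{rem:sub}.

\medskip
\textbf{Step 5.} \emph{Large Peclet numbers.} Since $\nabla m=q\nabla\phi$, \eqref{eq:cone} and \eqref{eq:key} give
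\[
\int_By_2^2|\nabla m|\le C_0\ell\le C_0v,\qquad \ell\ge\int_{B^+}y_2q\phi_\theta\ge c_0\ell\lambda\int_{B^+}y_2^2\frac m{D(m)} .
\]
Suppose that $v\to0$ along a sequence. By the first estimate, a subsequence of $m$ converges in $L^1$ to a constant. By the mass constraint this constant lies in $(0,m_\infty)$. By the second estimate, $\lambda$ is bounded along this subsequence. Hence $1/C\le v\le C_0$ for large $\lambda$, and the same argument gives $\ell\ge1/C$. Thus $V=\lambda v$ is unbounded on the connected set $\mathcal C$ and has infimum zero. This completes (ii).

If $\lambda\to\infty$, pass to a subsequence along which $\phi$ converges in $C^1$ and $-c/\lambda\to t_\infty$. The limit satisfies $\phi_\theta\ge y_2/C$ in $B^+$, so its level sets have measure zero. Therefore
\begin{equation}\label{eq:patch}
m\to m_\infty\mathbf 1_\omega\ \text{ a.e.},\qquad\omega=\{\phi>t_\infty\}.
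\end{equation}
This proves (iii). The argument also applies if $P,Z,\gamma$ vary along the sequence.
\end{proof}

\section{Change of coordinates to fixed boundary}\label{sec:coord}

In this section we prove Lemma \ref{lem:lin}.

\subsection{The evolution problem on the unit disk}

Let $\Psi=\log|f'|$ on $\p B$, and let $\mathcal N=|\p_\theta|$. The function $\Sigma=Z\sigma/P$ is determined by the state through
\[
-\Delta\Sigma+\kappa J\Sigma=Jm\ \text{ in }B,\qquad \eps\Sigma=\frac{1-A}\gamma-e^{-\Psi}(1+\mathcal N\Psi)\ \text{ on }\p B .
\]
Write $f_t=f'w$, with time in units of $1/\lambda$. The kinematic condition takes the Polubarinova--Galin form $\re(w/y)=J^{-1}\p_r\Sigma$ on $\p B$. Hence
\[
w=yw_0(y)+a-\bar ay^2,
\]
where $w_0$ is holomorphic, $\re w_0=J^{-1}\p_r\Sigma$ on $\p B$, and $w_0(0)\in\R$. The normalization \eqref{eq:conf} is preserved exactly when $w''(0)+aW''(0)=0$. This determines $a\in\mathbb C$, since $|W''(0)|<2$. Problem \eqref{eq:model} becomes
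\begin{equation}\label{eq:evol}
\begin{aligned}
m_t&=J^{-1}\dv\big(\lambda^{-1}D(m)\nabla m-m\nabla\Sigma\big)+w\cdot\nabla m,\qquad \p_rm|_{\p B}=0,\\
\Psi_t&=\re(w'+wW').
\end{aligned}
\end{equation}
The center moves with velocity $Ra$ and does not enter \eqref{eq:evol}. TWs are equilibria of \eqref{eq:evol}.

\subsection{Functional analytic setup}

Let
\[
X_0=L^2(B)\times H^1(\p B),\qquad X_1=\{m\in H^2(B):\p_rm=0\}\times H^4(\p B),
\]
where the second components have no first Fourier modes. We take the first components modulo constants, and recover the constant from the conserved mass $\int Jm=1$. Choose $p$ so large that the trace space $X_p=(X_0,X_1)_{1-1/p,p}$ embeds in $H^{7/4}\times H^{15/4}$.

Split $\Sigma$ into the harmonic extension of its boundary values and a remainder, which lies in $H^{15/4}(B)$. Then \eqref{eq:evol} takes the form $U_t+\mathcal A(U)U=\mathcal B(U)$, where
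\[
\mathcal A(U)=\operatorname{diag}\Big(-\frac{D(m)}{\lambda J}\Delta,\ \ \eps^{-1}\mathcal Ne^{-2\Psi}\mathcal Ne^{-\Psi}\mathcal N\Big),
\]
followed by the projection onto $X_0$. Near a given wave, $\mathcal A$ and $\mathcal B$ are smooth maps from $X_p$ to $L(X_1,X_0)$ and $X_0$. At the wave the coefficients are smooth. The first entry of $\mathcal A$ is then a uniformly elliptic Neumann operator, and the second is elliptic of order three with positive principal symbol. So $-\mathcal A$ generates an analytic semigroup. Since $X_0$ is a Hilbert space, $\mathcal A$ has maximal $L^p$ regularity \cite{PS}. The operator $\mathcal L$ is a lower order perturbation of $-\mathcal A$. It has compact resolvent and smooth generalized eigenvectors.

For equations of this form, \cite[Theorem 2.1]{PSZ} states the following. Suppose that the nearby equilibria form a $C^1$ manifold with tangent space $\ker\mathcal L$, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum lies in $\{\re z<0\}$. Then the equilibrium is stable in $X_p$, and nearby solutions are global and converge exponentially in $X_p$ to an equilibrium.

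If $0$ is algebraically simple, Lyapunov--Schmidt reduction confines the nearby equilibria to a curve. This curve must be the orbit of the wave under rotations, so the theorem applies. The velocity $Ra$ is a smooth function on $X_p$, so it converges exponentially as well. This proves the first part of Lemma \ref{lem:lin}.

\subsection{The linearized equations}

A variation of the state gives a variation $\dot f$ of $f-f(0)$ with $\dot f(0)=\dot f''(0)=0$ and $\dot f'(0)\in\R$. The normal displacement is $\rho=|f'|\re\big(\dot f/(yf')\big)$. It determines $\dot f$ and satisfies the second condition in \eqref{eq:le}. The other two conditions are the linearizations of $\int_\Omega m=1$ and $\int_\Omega\nabla\sigma=0$. Let $\dot v$ be the variation of the velocity of the center, and write $\dot\sigma=P\dot k+P\dot S/Z$ with $\int_\Omega\dot S=0$. The stress equation gives \eqref{eq:la}.

In the frame of the center, whose velocity is $\mathbf v$, put $\phi=\Sigma-\mathbf v\cdot x$. The boundary moves with normal velocity $\p_\nu\phi$, whose variation is
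\[
\p_\nu\dot\phi+\rho\phi_{\nu\nu}-\rho_s\phi_s=\p_\nu\dot\phi+\rho\Delta\phi-(\rho\phi_s)_s .
\]
This gives \eqref{eq:lc}. For every fixed smooth $\chi$,
\[
\frac d{dt}\int_{\Omega(t)}m\chi=-\int_{\Omega(t)}m\nabla\big(\lambda^{-1}h(m)-\phi\big)\cdot\nabla\chi .
\]
The bracket is constant for a TW, and its variation is $\mu$ up to a constant. For $U_0$ we have $\Lambda(\chi)=-\int mL_0\bar\chi$. This gives \eqref{eq:ld}.

Finally, the variation of $H$ is $-\rho_{ss}-H^2\rho$, so
\[
\rho_{ss}+H^2\rho=\gamma^{-1}(\dot A+P\dot k)+\eps(\dot S+v\nu_1\rho).
\]
Integrating \eqref{eq:la} and \eqref{eq:lc} and using $\Lambda(1)=0$, we find $A\dot k=z\dot A-\dot A/A-\kappa\int_{\p\Omega}\rho S$. Substitution gives \eqref{eq:lb}. \qed

\begin{thebibliography}{99}
\bibitem{AMM} T.~Alazard, M.~Magliocca, N.~Meunier, \emph{Traveling wave solution for a coupled incompressible Darcy's free boundary problem with surface tension}, arXiv:2205.04365.
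\bibitem{BFR} L.~Berlyand, J.~Fuhrmann, V.~Rybalko, \emph{Bifurcation of traveling waves in a Keller--Segel type free boundary model of cell motility}, Commun. Math. Sci. 16 (2018).
\bibitem{BKL} L.~Berlyand, O.~Krupchytskyi, T.~Laux, \emph{Change of bifurcation type in 2D free boundary model of a moving cell with nonlinear diffusion}, arXiv:2506.03138.
\bibitem{BST} L.~Berlyand, C.~A.~Safsten, L.~Truskinovsky, \emph{Nonlinear stability in a free boundary model of active locomotion}, arXiv:2410.21196.
\bibitem{BDV} L.~Brasco, G.~De Philippis, B.~Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015).
\bibitem{CKY} K.~Craig, I.~Kim, Y.~Yao, \emph{Congested aggregation via Newtonian interaction}, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{CMM} A.~Cucchi, A.~Mellet, N.~Meunier, \emph{Self polarization and traveling wave in a model for cell crawling migration}, Discrete Contin. Dyn. Syst. 42 (2022).
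\bibitem{DZS} O.~M.~Drozdowski, F.~Ziebert, U.~S.~Schwarz, \emph{Optogenetic control of migration of contractile cells predicted by an active gel model}, Commun. Phys. 6 (2023).
\bibitem{KW} J.~L.~Kazdan, F.~W.~Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974).
\bibitem{Lions} P.-L.~Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981).
\bibitem{PS} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{PSZ} J.~Pr\"uss, G.~Simonett, R.~Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations 246 (2009).
\bibitem{Rab} P.~H.~Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971).
\bibitem{RPT13} P.~Recho, T.~Putelat, L.~Truskinovsky, \emph{Contraction-driven cell motility}, Phys. Rev. Lett. 111 (2013).
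\bibitem{RPT15} P.~Recho, T.~Putelat, L.~Truskinovsky, \emph{Mechanics of motility initiation and motility arrest in crawling cells}, J. Mech. Phys. Solids 84 (2015).
\bibitem{RB} V.~Rybalko, L.~Berlyand, \emph{Emergence of traveling waves and their stability in a free boundary model of cell motility}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{SRB} C.~A.~Safsten, V.~Rybalko, L.~Berlyand, \emph{Asymptotic stability of contraction-driven cell motion}, Phys. Rev. E 105 (2022).
\bibitem{SW} J.~Shi, X.~Wang, \emph{On global bifurcation for quasilinear elliptic systems on bounded domains}, J. Differential Equations 246 (2009).
\bibitem{WX} X.~Wang, Q.~Xu, \emph{Spiky and transition layer steady states of chemotaxis systems via global bifurcation and Helly's compactness theorem}, J. Math. Biol. 66 (2013).
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:cap}}\label{app}

\textbf{Step 1.} \emph{Limit profiles.} Let $\eps\to0$ and $\lambda\to\infty$ with $D$ fixed. Along a subsequence, $\kappa$, $R$ and $v$ converge, $f\to Ry$, and $\phi$ converges in $C^1(\bar B)$. We call the limit a \emph{profile}. By \eqref{eq:patch} it satisfies
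\[
-\Delta\phi=M\mathbf 1_\omega-\varrho\ \text{ in }B,\qquad \p_r\phi=0\ \text{ on }\p B,\qquad \omega=\{\phi>t_\infty\},
\]
where $M=R^2m_\infty=1/|\omega|$ and $\varrho=R^2(1/A+\kappa S)$. By \eqref{eq:bounds}, $\|\varrho\|_{L^4}\le C_0$. Hence
\begin{equation}\label{eq:rep}
\phi(y)=M\int_\omega G(y,y')\,dy'+\phi_1(y),\qquad G(y,y')=-\frac1{2\pi}\log\big(|y-y'||1-y\bar y'|\big),
\end{equation}
with $\|\nabla\phi_1\|_\infty\le C_0$. In particular $\|\varrho\|_\infty\le C_0\log m_\infty$.

By \eqref{eq:La}, $\phi$ is nondecreasing in $B^+$ under counterclockwise rotation about each point of $[-1,1]$. Let $\phi(y)\ge t_\infty$ and $y_2\ge0$. Rotate $y$ about $-1$ until it reaches $\p B$, and then about $0$. This joins $y$ to $-1$ inside $\{\phi\ge t_\infty\}$, so this set is connected. Rotating the boundary arc just obtained about $1$, we see that the set contains
\[
\{y'\in B:|y'-1|^2\ge4-|y+1|^2\}.
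\]
But its area is $1/M$. So it shrinks to the point $-1$ as $m_\infty\to\infty$, uniformly over all profiles.

\medskip
\textbf{Step 2.} \emph{The cap is nearly a half-disk.} Consider any sequence of profiles with $m_\infty\to\infty$. The vector field $Y(y)=1-y^2$ is tangent to $\p B$, and $\dv Y=-4y_1$. A direct computation gives
\[
\big(Y(y)\cdot\nabla_y+Y(y')\cdot\nabla_{y'}\big)G(y,y')=\frac{y_1+y_1'}\pi .
\]
Put $T=(\phi-t_\infty)_+$. Symmetrizing in \eqref{eq:rep} and using $Y(-1)=0$, we obtain
\[
4M\int_By_1T=M\int_\omega Y\cdot\nabla\phi=\frac M\pi\int_\omega y_1+M\int_\omega Y\cdot\nabla\phi_1\longrightarrow-\frac1\pi .
\]
Thus $M\int_BT\to\frac1{4\pi}$.

Map $B$ onto the right half-plane by $\xi=\frac{2R}d\,\frac{1+y}{1-y}$, and reflect evenly in the imaginary axis. On $\omega$ we have $M|dy/d\xi|^2\to2/\pi$ uniformly. Let $\hat\omega$ be the doubled image of $\omega$. Then $T\in H^1_0(\hat\omega)$ and
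\[
-\Delta_\xi T=\tfrac2\pi+o(1)\ \text{ in }\hat\omega,\qquad |\hat\omega|\to\pi,\qquad \int_{\hat\omega}T\,d\xi\to\tfrac14 .
\]
The torsional rigidity $\tau(\hat\omega)=\sup_{\chi\in H_0^1}(\int\chi)^2/\int|\nabla\chi|^2$ is therefore at least $\pi/8-o(1)$. The quantitative Saint-Venant inequality \cite{BDV} states that for planar open sets $E$ of finite measure
\[
\frac1{8\pi}-\frac{\tau(E)}{|E|^2}\ge c_0\inf_{B'}\frac{|E\triangle B'|^2}{|E|^2},
\]
the infimum being over disks of area $|E|$. Since $\hat\omega$ is symmetric in both axes, $|\hat\omega\triangle B|\to0$.

In the new variables, $G$ equals $-\frac1{2\pi}\log(|\xi-\xi'||\xi+\bar\xi'|)-\frac1\pi\log|1-y|$ plus a function of $y'$. The rescaled densities are bounded and converge in $L^1$ to $\frac2\pi\mathbf 1_B$. So \eqref{eq:rep} gives
\begin{equation}\label{eq:rankine}
\nabla_\xi\phi\longrightarrow-\frac\xi{\pi\max(1,|\xi|^2)}\qquad\text{locally uniformly.}
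\end{equation}
Since $\{\phi\ge t_\infty\}$ is connected, $\Gamma=\{\phi=t_\infty\}$ is a radial graph converging in $C^1$ to the unit half-circle, and $\phi<t_\infty$ everywhere outside it.

\medskip
\textbf{Step 3.} \emph{The spectral gap for profiles.} Let $q_\infty$ be the measure with density $M/|\nabla_y\phi|$ with respect to arclength on $\Gamma\subset\bar B$. Let $\vartheta\in(0,\pi)$ be the polar angle of $\xi$, measured from the positive imaginary axis. By \eqref{eq:rankine}, $q_\infty=(2+o(1))\,d\vartheta$.

If a function $\chi$ on the half-plane has trace $\sum a_k\cos k\vartheta$ on the unit half-circle, Dirichlet's principle on both sides gives $\int|\nabla\chi|^2\ge\pi\sum k|a_k|^2$. Hence
\[
2\int_0^\pi|\chi-a_0-a_1\xi_2|^2d\vartheta=\pi\sum_{k\ge2}|a_k|^2\le\frac12\int|\nabla\chi|^2 .
\]
The Dirichlet integral is conformally invariant, and $Ry_2/d\to\xi_2$ locally uniformly. So if $m_\infty$ is large in terms of $\delta$, every profile satisfies
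\begin{equation}\label{eq:gap}
\inf_{a_0,a_1}\int|\chi-a_0-a_1y_2|^2dq_\infty\le0.55\int_B|\nabla\chi|^2\qquad\text{for all }\chi\in H^1(B).
\end{equation}
Otherwise we could take violating functions of unit Dirichlet integral, subtract constants, and pass to a weak $H^1_{\mathrm{loc}}$ limit in the variable $\xi$. Traces converge strongly, so the limit would violate the preceding inequality.

\medskip
\textbf{Step 4.} \emph{Return to finite Peclet numbers.} Fix $D$ with such an $m_\infty$, and a sequence of waves converging to a profile. Since $D$ is saturating, we have $g'(t)\le C/(1+t^2)$, $g'\le Cg$, and $g(t)\le Ce^{t/C}$ for $t\le0$. The $C^1$ convergence of $\phi$ and Step 2 now give (c). They also show that $q\to0$ uniformly outside any neighborhood of $\Gamma$.

Near $\Gamma$ the level curves of $\phi$ are uniformly Lipschitz radial graphs. Since $\int_\R g'=m_\infty$, the coarea formula shows that $q\,dx$ converges weakly to $q_\infty$. With the trace inequality on these curves, it also gives
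\[
\|\chi\|_q^2\le C\|\chi\|_{L^2}\|\chi\|_{H^1}.
\]
This proves (b) and the second part of (a). It follows too that $\int q|\chi_j|^2dx\to\int|\chi|^2dq_\infty$ whenever $\chi_j\rightharpoonup\chi$ in $H^1(B)$. Since $0.55<\frac9{16}$, the first part of (a) follows from \eqref{eq:gap} by the same compactness argument.

Finally, the function $\zeta$ in \eqref{eq:v} converges uniformly to $\Xi(r)\cos\theta$, where $(-\Delta_1+\kappa R^2)\Xi=0$ and $\Xi'(1)=R$. This limit has Lipschitz constant at most $C_0$, and $\Xi(1)\ge c_0$. In the limit, \eqref{eq:v} gives $|\pi Rv\,\Xi(1)-\Xi(1)|\le C_0d$, because $\omega$ lies within distance $C_0d$ of $-1$. This proves (d). \qed

\end{document}
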